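# A short proof of the approximation scheme for Maximum Scatter TSP in doubling metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Mömke gave an efficient polynomial-time approximation scheme for Maximum Scatter TSP in doubling metrics. Their proof combines Dirac's theorem, the Bondy–Chvátal theorem, a structure lemma for optimal tours, and an algorithm for the many-visits TSP. We prove the same theorem, with the same constants, from two short exchange arguments and a greedy clustering. The only outside result we use is bipartite matching.

## 1. Introduction

Let $P$ be a set of $n\ge 3$ points in a metric space with distance $\rho$. Distances are available in constant time. A *tour* is a cyclic ordering of $P$, and its *scatter* is the length of its shortest edge. Let $\mathrm{OPT}$ be the largest scatter of a tour. We assume that the space has *doubling dimension* $d$, so every ball can be covered by $2^d$ balls of half the radius.

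**Theorem.** *Let $0<\varepsilon<1$ and $K=(13/\varepsilon)^d$. A tour with scatter at least $(1-\varepsilon)\,\mathrm{OPT}$ can be found deterministically in time*
$$O(n^3\log n)+2^{O(K\log K)}\log n .$$

The hidden constants are absolute. This is the main theorem of Kozma and Mömke [9, Theorem 1], whose bound has an additional term $K^3\log^2 n$.

### Previous work

Arkin et al. [1] introduced the problem. They gave a $1/2$-approximation for general metrics and showed that this ratio is optimal unless P = NP.

Kozma and Mömke [9] test each threshold $\ell$ as follows.

- If no open ball of radius $\ell$ around an input point contains a majority of $P$, they apply Dirac's theorem.
- Otherwise they take concentric balls of radii $\ell$, $2\ell$ and $3\ell$, and prove that a feasible tour can be brought into a normal form.
- They round the largest ball to a net and contract the remaining points. They solve the resulting many-visits TSP with the algorithm of Cosmadakis and Papadimitriou [4].
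- They expand an Euler tour of the solution and correct it with the Bondy–Chvátal theorem [3].

Later work improved the many-visits subroutine. Berger, Kozma, Mnich and Vincze [2] gave a simpler algorithm, which enumerates directed spanning trees and solves a transportation problem for each. The reduction of [9] followed by this algorithm is the simplest previous proof that I know of. Berger et al. also gave single-exponential algorithms, which Kowalik et al. [8] improved. These replace $2^{O(K\log K)}$ by $2^{O(K)}$. I do not reprove that later speed-up.

### What is new

The contribution is the proof. We keep the plan of [9], which is to cluster one ball and treat all other points alike. Three changes remove most of the machinery.

1. **We centre the ball at the most crowded point.** Then every short edge with an end outside the ball can be repaired afterwards (Lemma 1). The Dirac case, the normal form and the nested balls all disappear. We need no structural information about optimal tours.
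2. **We round only the tail of each edge.** The rounded instance is a digraph on the original points, and its correctness is one triangle inequality. Nothing has to be contracted or expanded.
3. **We enforce connectivity by guessing an order of the clusters.** Each order gives one ordinary perfect matching problem (Lemma 2). This replaces the many-visits algorithm, with its spanning trees, transportation problems and Euler tours.

Sections 2–4 prove the Theorem under the simplifying assumption made in [9], that $12/\varepsilon+1$ is a power of two. Section 5 removes this assumption.

Several ideas are classical. The exchange in Lemma 1 is Ore's [10], and it also underlies [3]. Guessing a certificate of connectivity and then completing the degrees is the strategy of [4] and [2]. Using last visits as the certificate goes back to [11], and joining cycles by exchanging successors goes back to [5]. Section 5 uses the standard analysis of greedy set cover [7].

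We use one result without proof: a maximum matching in a bipartite graph with $O(n)$ vertices can be found in time $O(n^{5/2})$ (Hopcroft and Karp [6]).

## 2. Short edges far from the most crowded point can be repaired

Fix $\lambda>0$ and call an edge *short* if its length is less than $\lambda$. Put
$$B(x)=\{y\in P:\rho(x,y)<\lambda\}.$$
Choose $p\in P$ with $|B(p)|$ maximum. Call $x\in P$ *free* if $\rho(p,x)\ge 2\lambda$.

**Lemma 1.** *Given a tour in which every short edge has a free end, a tour with no short edge can be found in time $O(n^2)$.*

*Proof.* If $x$ is free, then $B(x)$ and $B(p)$ are disjoint. So for every $y\in P$,
$$|B(x)|+|B(y)|\le |B(x)|+|B(p)|\le n. \tag{1}$$

Suppose the tour has a short edge, and write the tour as $x_1,\dots,x_n$ with $x_nx_1$ short. Of the $n-1$ indices $i<n$, exactly $|B(x_n)|-1$ satisfy $x_i\in B(x_n)$, and exactly $|B(x_1)|-1$ satisfy $x_{i+1}\in B(x_1)$. By (1), these two numbers sum to at most $n-2$. Hence for some $i$, neither $x_ix_n$ nor $x_{i+1}x_1$ is short. The tour
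$$x_1,\dots,x_i,\;x_n,x_{n-1},\dots,x_{i+1}$$
has lost the short edge $x_nx_1$ and gained no short edge. We repeat this step at most $n$ times, and each step takes time $O(n)$. ∎

## 3. Hamiltonian cycles from matchings

**Lemma 2.** *Let $G$ be a digraph on $n$ vertices, with loops allowed. Suppose we are given a partition of the vertices into $k$ nonempty classes such that vertices in the same class have the same out-neighbours. Then in time $O(k!\,n^{5/2})$ we can find a Hamiltonian cycle of $G$ or determine that there is none.*

*Proof.* A *cycle cover* is a permutation $\sigma$ of the vertices such that $x\to\sigma(x)$ is an arc for every $x$. Equivalently, it is a perfect matching between two copies of the vertex set, with one edge for each arc. To *swap* two vertices $x,y$ of the same class is to exchange the values $\sigma(x)$ and $\sigma(y)$. The result is again a cycle cover. If $x$ and $y$ were on different cycles, the swap joins these two cycles into one.

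Fix an arbitrary *leader* in each class. For each of the $k!$ numberings $V_1,\dots,V_k$ of the classes, with leaders $v_1,\dots,v_k$, look for a cycle cover that satisfies
$$\sigma(v_i)\in V_{i+1}\cup\dots\cup V_k\qquad\text{for all } i<k. \tag{2}$$
This is one perfect matching problem: simply delete the arcs that (2) forbids.

*If $G$ has a Hamiltonian cycle, then some numbering succeeds.* Write the cycle as $x_1,\dots,x_n$, and number the classes in the order of their last occurrences. For each $i<k$, the last vertex of $V_i$ has its successor in a later class. Swap this vertex with $v_i$, if the two differ. The resulting cycle cover satisfies (2).

*A cycle cover satisfying (2) yields a Hamiltonian cycle.* Go through the vertices, and swap each with its leader if the two are currently on different cycles. This takes time $O(n^2)$. Cycles are only ever joined. So at the end each class lies on a single cycle, and each $v_i$ is still on the same cycle as its original successor. By (2), every class other than $V_k$ therefore shares its cycle with a later class. By downward induction, all classes lie on the cycle of $V_k$. ∎

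## 4. Proof of the Theorem

### Testing a threshold

Given $\ell>0$, put $\lambda=(1-\varepsilon)\ell$ and run the following test.

1. Find $p$ and the free points, as defined in Section 2.
2. Partition the set $X$ of non-free points into *clusters* of diameter at most $\varepsilon\ell$.
3. Form a digraph $G$ on $P$. A free point has arcs to all points. A point in a cluster $C$ has an arc to $y$ exactly when $\rho(z,y)\ge\lambda$ for all $z\in C$.
4. Apply Lemma 2. The classes are the clusters and, if it is nonempty, the set of free points. If $G$ has no Hamiltonian cycle, *fail*. Otherwise repair the cycle by Lemma 1 and return it.

*A returned tour has scatter at least $(1-\varepsilon)\ell$.* An arc leaving a non-free point is never short. So every short edge of the Hamiltonian cycle has a free end, and Lemma 1 applies.

*The test succeeds whenever $\ell\le\mathrm{OPT}$.* Let $xy$ be an edge of an optimal tour. If $x$ is free, then $x\to y$ is an arc. If $x$ lies in a cluster $C$, then every $z\in C$ satisfies
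$$\rho(z,y)\ge\rho(x,y)-\rho(x,z)\ge \ell-\varepsilon\ell=\lambda,$$
so again $x\to y$ is an arc. Thus the optimal tour is itself a Hamiltonian cycle of $G$.

### Finding the threshold

Sort the distinct distances between pairs of points of $P$ as $0<\ell_1<\dots<\ell_s$. One of them is $\mathrm{OPT}$, so the test succeeds at $\ell_1$. Regard the index $s+1$ as a failure, and bisect between a successful index and a larger failed one. After $O(\log n)$ tests we have a success at some $i$ and a failure at $i+1$. Then $\mathrm{OPT}\le\ell_i$, and the tour returned for $\ell_i$ has scatter at least $(1-\varepsilon)\,\mathrm{OPT}$.

### The clusters

Only step 2 involves the doubling dimension. Applying the definition $\log_2 t$ times gives the following fact.

> **(D)** If $t\ge1$ is a power of two, the points of $P$ within distance $R$ of a given point can be split into at most $t^d$ sets of diameter at most $2R/t$.

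(If the definition is read with open balls, enlarge $R$ slightly and use that $P$ is finite.)

An *$r$-net* of $X$ is a maximal subset whose pairwise distances exceed $r$. It can be found greedily in time $O(n^2)$, and every point of $X$ is within distance $r$ of it.

Take an $(\varepsilon\ell/2)$-net of $X$ and assign each point of $X$ to a nearest net point. This gives clusters of diameter at most $\varepsilon\ell$. To count them, let $t$ be the least power of two with $t\ge 8/\varepsilon$. Since $X$ lies within distance $2\ell$ of $p$, fact (D) splits $X$ into at most $t^d$ sets of diameter at most $\varepsilon\ell/2$. Each of these contains at most one net point, so there are at most $t^d$ clusters.

If $12/\varepsilon+1$ is a power of two, as assumed in [9], then $t\le13/\varepsilon$ and there are at most $K$ clusters. For arbitrary $\varepsilon$, Lemma 3 below gives $O(K)$ clusters in time $O(n^2)+2^{O(K)}$.

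### Running time

There are $k=O(K)$ classes. Apart from the clustering, a test takes time $O(k!\,n^{5/2})$. By distinguishing whether or not $k!\le\sqrt n$, we get
$$k!\,n^{5/2}\le n^3+(k!)^6=n^3+2^{O(K\log K)}.$$
There are $O(\log n)$ tests, and sorting takes time $O(n^2\log n)$. This gives the stated bound. ∎

## 5. The constant 13 for every $\varepsilon$

In Section 4 we always have $t<16/\varepsilon$. So the plain net already proves the Theorem for every $\varepsilon$ with $16$ in place of $13$. The only purpose of the next lemma is to recover the constant $13$.

**Lemma 3.** *For every $0<\varepsilon<1$, the set $X$ can be partitioned into $O(K)$ clusters of diameter at most $\varepsilon\ell$ in time $O(n^2)+2^{O(K)}$.*

*Proof.* Let $\delta=\varepsilon\ell/6$ and let $N$ be a $\delta$-net of $X$. Call a subset of $N$ *small* if its diameter is at most $4\delta$. We apply (D) twice.

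- With $R=2\ell$ and $t$ the power of two in $[6/\varepsilon,12/\varepsilon)$, it shows that $N$ is a union of $m\le(12/\varepsilon)^d$ small sets.
- With $R=4\delta$ and $t=8$, it shows that at most $8^d$ points of $N$ lie within distance $4\delta$ of any given point. In particular, $|N|\le 8^d m$.

Repeatedly remove a largest small set from what remains of $N$. To find one, try for each remaining point all subsets of the at most $8^d$ remaining points within distance $4\delta$ of it. Since $8^d\le K$ and $m\le K$, the whole process takes time $2^{O(K)}$.

Each round removes at least a $1/m$ fraction of the remaining points. After $\lceil 3dm\rceil$ rounds, at most $8^d m\,e^{-3d}\le m$ points remain, and at most $m$ further rounds remove them. So $N$ is partitioned into $O(dm)$ small sets. This number is $O(K)$, because $d\,(12/13)^d$ is bounded.

Finally, add each point of $X\setminus N$ to the set containing a nearest point of $N$. The resulting clusters have diameter at most $4\delta+2\delta=\varepsilon\ell$. ∎
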